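# Infinitary sentences preserved under ultraproducts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boney, Csima, Day and Harrison-Trainor proved that an $L_{\omega_1\omega}$-definable class is the class of reducts of a countable first-order theory exactly when it is defined by an $L_{\omega_1\omega}$-sentence without infinite disjunctions. We prove a preservation theorem that needs no pseudo-elementary hypothesis: an $L_{\omega_1\omega}$-theory is preserved under ultraproducts if and only if it has a set of axioms without infinite disjunctions, if and only if it is pseudo-elementary. The proof is an explicit translation, which also gives their theorem with a complexity bound. We determine exactly how far each equivalence extends to uncountable disjunctions. We answer their question about $L_{\kappa\omega}$ negatively, refute their conjecture about computable sentences, and prove corrected versions of both.

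## 1. Introduction

### Conventions

We work in ZFC. The language $\tau$ is countable and structures are nonempty. We write $\mathrm{Th}(K)$ for the first-order theory of a class $K$.

Formulas of $L_{\infty\omega}$ have finitely many free variables, and negations are pushed inward. Thus formulas are built from first-order formulas by conjunctions, disjunctions, and finite quantifier blocks $\forall\bar x$ and $\exists\bar x$.

- A formula is *countable* if it lies in $L_{\omega_1\omega}$.
- It has *width* $\le\lambda$ if each disjunction in it has at most $\lambda$ disjuncts. Conjunctions are unrestricted.
- It is a *$\bigwedge$-formula* if each disjunction in it is finite. This agrees with the definition in [3], by Lemma 4.1 there.
- The *depth* $d$ of a first-order formula is $0$. The depth of any other formula is $\sup(d(\psi)+1)$, taken over its immediate subformulas $\psi$.

A class is $\mathrm{PC}_\Delta$ if it consists of the $\tau$-reducts of the models of a first-order theory $S$ in a language $\tau^*\supseteq\tau$ of any size. It is $\mathrm{PC}_\delta$ if $\tau^*$ can be taken countable, and $\mathrm{PC}$ if $S$ can be taken to be one sentence. It is $\mathrm{PC}'$ if it consists of the relativized reducts $A_P$ of the models $A$ of one sentence. Here $A_P$ is the $\tau$-substructure whose universe is the unary predicate $P$.

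### Previous results

The best previous result is that of Boney, Csima, Day and Harrison-Trainor. We follow the numbering of the arXiv version.

**Theorem** ([3, Theorem 1.1]). *A class is both $\mathrm{PC}_\delta$ and defined by a countable sentence if and only if it is defined by a countable $\bigwedge$-sentence.*

They write $\mathrm{PC}_\Delta$, but their interpolation argument uses the countability of $S$. Theorem B below shows that this restriction is necessary. They also show that in a finite language every computable $\bigwedge$-sentence defines a $\mathrm{PC}'$ class [3, Theorem 1.5], and they pose two problems.

- **Conjecture 1.6.** A $\mathrm{PC}$ or $\mathrm{PC}'$ class that is $L_{\omega_1\omega}$-axiomatizable is axiomatizable by a computable $\bigwedge$-sentence.
- **Question 1.7.** For $\kappa>\omega_1$, is every $\mathrm{PC}_\Delta$ class defined in $L_{\kappa\omega}$ defined by a $\bigwedge$-sentence?

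To my knowledge both have remained open. In related work, Harrison-Trainor and Kretschmer [5] characterize the infinitary formulas invariant under elementary extensions. Towsner [13] describes the truth of countable sentences in ultraproducts in terms of the factors. Ivanyos [6] characterizes arbitrary $\mathrm{PC}_\Delta$ classes by closure conditions, using second-order types.

### New results

**Theorem A.** *Let $K$ be defined by a sentence of width $\le\aleph_0$, for instance by the conjunction of any set of countable sentences. The following are equivalent.*

1. *$K$ is closed under ultraproducts.*
2. *$K$ contains every $\omega$-saturated model of $\mathrm{Th}(K)$.*
3. *$K$ is $\mathrm{PC}_\Delta$.*
4. *$K$ is defined by a $\bigwedge$-sentence of $L_{\infty\omega}$.*

*If $K$ is axiomatized by a set of countable sentences, these are also equivalent to:*

5. *$K$ is axiomatized by a set of countable $\bigwedge$-sentences.*

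The next theorem says when one countable axiom suffices. Fix a Gödel numbering of the first-order $\tau$-formulas. For $z\subseteq\omega$, a structure is *$z$-recursively saturated* if it realizes every finitely satisfiable set $q(\bar a,y)$ such that $q(\bar u,y)$ is c.e. in $z$.

**Theorem B.** *Let $K$ be defined by a countable sentence of depth $\gamma+n$, where $\gamma$ is zero or a limit and $n<\omega$. The following are equivalent.*

1. *$K$ is $\mathrm{PC}_\delta$.*
2. *For some $z$, $K$ contains every $z$-recursively saturated model of $\mathrm{Th}(K)$.*
3. *$K$ is defined by a countable $\bigwedge$-sentence.*
4. *$K$ is defined by a countable $\bigwedge$-sentence of depth at most $\gamma+3n+3$.*

*Some class defined by a countable sentence satisfies the conditions of Theorem A but not these.*

The equivalence of (1) and (3) is the theorem of [3]. The rest is new. Note that the bound in (4) does not depend on the theory witnessing (1).

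Following Kueker [9], say that *almost all* countable substructures of $M$ have a property if there are countably many finitary functions on $M$ such that every nonempty countable set closed under them is a substructure with that property. Call $K$ *reflecting* if, whenever $M\notin K$, almost all countable substructures of $M$ lie outside $K$. A class defined by a countable sentence is reflecting, by the Löwenheim–Skolem argument.

**Theorem C.** *Let $\lambda$ be an infinite cardinal.*

*(a) If no cardinal $\le\lambda$ is measurable, conditions (1)–(3) of Theorem A are equivalent for all sentences of width $\le\lambda$.*

*(b) If some cardinal $\le\lambda$ is measurable, some class of linear orders defined in $L_{\lambda^+\omega}$ is closed under ultraproducts but is not $\mathrm{PC}_\Delta$.*

*(c) In a finite language there is a $\mathrm{PC}$ class $K$, defined in $L_{\omega_2\omega}$ and with nonempty complement, such that every $\bigwedge$-sentence of $L_{\infty\omega}$ true throughout $K$ is valid. So Question 1.7 has a negative answer for every $\kappa>\omega_1$.*

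*(d) A $\mathrm{PC}_\delta$ class defined in $L_{\lambda^+\omega}$ is defined by a $\bigwedge$-sentence if and only if it is reflecting. The sentence can then be taken in $L_{(2^\lambda)^+\omega}$.*

Theorems A and C settle both implications at every width.

| Width $\le\lambda$ | Closed under ultraproducts $\Rightarrow\mathrm{PC}_\Delta$ | $\mathrm{PC}_\Delta\Rightarrow\bigwedge$-definable |
|---|---|---|
| $\lambda=\aleph_0$ | yes | yes |
| $\lambda>\aleph_0$, no measurable $\le\lambda$ | yes | no |
| some measurable $\le\lambda$ | no | no |

For computable infinitary sentences, see [1]. Their conjunctions and disjunctions range over c.e. sets.

**Theorem D.** *(a) In a finite language there is a $\mathrm{PC}$ class $K$, defined by a countable sentence and with nonempty complement, such that every computable infinitary sentence true throughout $K$ is valid. So Conjecture 1.6 is false.*

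*(b) For a class $K$ in a finite language, the following are equivalent.*

1. *$K$ is defined by a computable $\bigwedge$-sentence.*
2. *$K$ is $\mathrm{PC}'$ and is defined by a computable infinitary sentence.*
3. *$K$ is defined by a computable infinitary sentence, $\mathrm{Th}(K)$ is c.e., and $K$ contains every recursively saturated model of $\mathrm{Th}(K)$.*

The main idea is that a single omitted type lets an existential quantifier simulate every countable disjunction. A structure that omits no type over a finite set is $\omega$-saturated, and its infinitary theory is then determined by its first-order theory.

## 2. Eliminating countable disjunctions

A *test* is a sequence $p=(p_n(\bar u,y))_{n<\omega}$ of first-order $\tau$-formulas such that
$$p_{n+1}\to p_n\qquad\text{and}\qquad\forall\bar u\,\exists y\,p_n$$
are valid for all $n$. Put
$$\mathrm{Sat}_p:=\forall\bar u\,\exists y\bigwedge_n p_n(\bar u,y).$$

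Every set $q(\bar u,y)$ of first-order $\tau$-formulas gives a test. Enumerate $q\cup\{y=y\}$ as an $\omega$-sequence, allowing repetitions. Let $q_k$ be the conjunction of the first $k+1$ terms, and put
$$p_n:=\bigwedge_{k\le n}\bigl(\exists y'\,q_k(\bar u,y')\to q_k(\bar u,y)\bigr).$$
To satisfy $p_n(\bar a,y)$, take a solution of the last satisfiable formula among $q_0(\bar a,y),\dots,q_n(\bar a,y)$, or any element if none is satisfiable. So $p$ is a test, and we write $\mathrm{Sat}_q$ for $\mathrm{Sat}_p$.

If $q(\bar a,y)$ is not finitely satisfiable in $M$, the same recipe gives one element satisfying every $p_n(\bar a,y)$. If it is finitely satisfiable, then $\bigwedge_np_n(\bar a,y)$ defines its set of realizations. Hence $M\models\mathrm{Sat}_q$ if and only if $M$ realizes every finitely satisfiable instance $q(\bar a,y)$. In particular, a structure satisfying $\mathrm{Sat}_p$ for every test $p$ is $\omega$-saturated.

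Let $\psi(\bar x)$ have width $\le\aleph_0$, and let $p$ be a test. Rename variables so that $\bar u,y$ do not occur in $\psi$. Define $\psi^p(\bar x,\bar u)$ recursively. The operation fixes first-order formulas and commutes with conjunctions, finite disjunctions and quantifiers. For infinite disjunctions, put
$$\Bigl(\bigvee_{n<\omega}\psi_n\Bigr)^p:=\exists y\bigwedge_{n<\omega}\bigl(p_n(\bar u,y)\vee\psi_0^p\vee\dots\vee\psi_n^p\bigr).\tag{$*$}$$
The variable $y$ is not free in any $\psi_i^p$. The formula $\psi^p$ is a $\bigwedge$-formula, and it is countable if $\psi$ is.

**Lemma 2.1.** *Let $\bar a$ be a tuple from $M$ of the same length as $\bar u$.*

*(i) $M\models\forall\bar x\,(\psi(\bar x)\to\psi^p(\bar x,\bar a))$.*

*(ii) If no element of $M$ satisfies every $p_n(\bar a,y)$, then $M\models\forall\bar x\,(\psi^p(\bar x,\bar a)\to\psi(\bar x))$.*

*Proof.* Both parts are by induction on $\psi$. All connectives and quantifiers are monotone, so only the case $(*)$ needs an argument. Fix values of $\bar x$.

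(i) Suppose $\psi_k$ holds. By induction, $\psi_k^p$ holds. Choose $b$ satisfying $p_k(\bar a,b)$. For $n\le k$, the $n$th conjunct in $(*)$ holds at $b$ because $p_k$ implies $p_n$. For $n>k$, it holds because $\psi_k^p$ is one of its disjuncts.

(ii) Let $b$ witness $(*)$. Some $p_n(\bar a,b)$ is false, so $\psi_i^p$ holds for some $i\le n$. By induction, $\psi_i$ holds. ∎

**Proposition 2.2.** *Let $\varphi$ be a sentence of width $\le\aleph_0$, $T$ a first-order theory, and $\mathcal P$ a set of tests. Suppose*
$$T\cup\{\mathrm{Sat}_p:p\in\mathcal P\}\models\varphi.$$
*Then $T\cup\{\varphi\}$ has the same models as $T\cup\{\forall\bar u\,\varphi^p:p\in\mathcal P\}$.*

*Proof.* By Lemma 2.1(i), $\varphi$ implies each $\forall\bar u\,\varphi^p$. Conversely, let $M$ satisfy $T$ and all these sentences. If $M\models\mathrm{Sat}_p$ for all $p\in\mathcal P$, then $M\models\varphi$ by hypothesis. Otherwise Lemma 2.1(ii) applies to some $p\in\mathcal P$ and some $\bar a$. Since $M\models\varphi^p(\bar a)$, again $M\models\varphi$. ∎

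**Lemma 2.3.** *We have $d(\psi^p)\le3\cdot d(\psi)+1$. This is the ordinal product, so $3\cdot(\gamma+n)=\gamma+3n$ when $\gamma$ is zero or a limit.*

*Proof.* Let $\alpha=d(\psi)$. By induction, each immediate subformula $\psi_i$ satisfies
$$d(\psi_i^p)+2\le3\cdot(d(\psi_i)+1)\le3\cdot\alpha.$$
So the conjunction in $(*)$ has depth at most $3\cdot\alpha$, and the quantifier adds one. In all other cases $d(\psi^p)\le3\cdot\alpha$. ∎

## 3. Proof of Theorem A

**Lemma 3.1.** *Let $K$ be a class of $\tau$-structures closed under ultraproducts by one fixed nonprincipal ultrafilter $U$ on $\omega$. Every sentence of $L_{\infty\omega}$ true throughout $K$ is true in every $\omega$-saturated model of $\mathrm{Th}(K)$.*

*Proof.* Let $M$ be such a model, and enumerate its first-order theory as $\sigma_0,\sigma_1,\dots$. For each $n$, some $M_n\in K$ satisfies $\sigma_0\wedge\dots\wedge\sigma_n$, since otherwise the negation would lie in $\mathrm{Th}(K)$.

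The ultraproduct $N=\prod_nM_n/U$ lies in $K$, is elementarily equivalent to $M$, and is $\aleph_1$-saturated [4, Theorem 6.1.1]. The finite partial elementary maps between $M$ and $N$ therefore form a back-and-forth system. Hence $M$ and $N$ satisfy the same sentences of $L_{\infty\omega}$. ∎

Next we set up a standard coding, which is used again in Section 5. Given a sentence $\varphi$, introduce for each subformula $\psi$ a relation symbol $R_\psi$ whose arguments are the free variables of $\psi$. (Nullary symbols can be simulated by constant unary predicates.) Let $B(\varphi)$ consist of $R_\varphi$ and the universal closures of the following formulas:

- $R_\psi\to\psi$, when $\psi$ is first-order;
- $R_\psi\to R_{\psi_i}$ for each $i$, when $\psi=\bigwedge_i\psi_i$;
- $R_\psi\to\bigvee_iR_{\psi_i}$, when $\psi=\bigvee_i\psi_i$ is a finite disjunction;
- $R_\psi\to Q\bar x\,R_\xi$, when $\psi=Q\bar x\,\xi$ and $Q\in\{\forall,\exists\}$.

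Any model of $\varphi$ expands to a model of $B(\varphi)$, by interpreting $R_\psi$ as the relation defined by $\psi$. If $\varphi$ is a $\bigwedge$-sentence, induction on $\psi$ shows that $R_\psi\to\psi$ holds in every model of $B(\varphi)$. This proves the following known fact [3, Theorem 5.1].

**Lemma 3.2.** *A $\bigwedge$-sentence defines a $\mathrm{PC}_\Delta$ class. A countable $\bigwedge$-sentence defines a $\mathrm{PC}_\delta$ class.*

*Proof of Theorem A.* Lemma 3.2 gives (4)⇒(3), Łoś's theorem gives (3)⇒(1), and Lemma 3.1 gives (1)⇒(2).

Assume (2), and let $\varphi$ be a sentence of width $\le\aleph_0$ defining $K$. Apply Proposition 2.2 with $T=\mathrm{Th}(K)$ and $\mathcal P$ the set of all tests. It shows that $K$ is axiomatized by
$$\mathrm{Th}(K)\cup\{\forall\bar u\,\varphi^p:p\text{ a test}\}.$$
The conjunction of this set gives (4).

If $K$ is axiomatized by a set of countable sentences, apply the proposition to each of them separately to obtain (5). Finally, (5) implies (4) by taking the conjunction. ∎

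**Remark.** For sets of countable sentences, the equivalence of (1), (3), (4) and (5) holds in languages of any size. To prove (1)⇒(5), treat each axiom in the countable language that it mentions, and apply Lemma 3.1 and Proposition 2.2 to the class of reducts of $K$ to that language.

Here is an application to Scott sentences.

**Corollary 3.3.** *A countable structure $M$ has a countable Scott sentence with no infinite conjunctions if and only if $M$ is not $\omega$-saturated or $M$ has a first-order Scott sentence.*

*Proof.* Let $\varphi$ be the negation of a countable Scott sentence of $M$. If $M$ is not $\omega$-saturated, some $\mathrm{Sat}_p$ fails in $M$, and hence in every model of $\neg\varphi$. Thus $\mathrm{Sat}_p\models\varphi$. By Proposition 2.2, $\varphi$ is equivalent to $\forall\bar u\,\varphi^p$, whose negation has no infinite conjunctions. A first-order Scott sentence also has none.

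Conversely, suppose $M$ is $\omega$-saturated and $\varphi$ is a $\bigwedge$-sentence. Since $M\not\models\varphi$, Theorem A shows that some first-order consequence $\sigma$ of $\varphi$ fails in $M$. Then $\neg\sigma$ is a Scott sentence of $M$. ∎

## 4. Proof of Theorem B

We need a version of the expandability theorem for recursively saturated models, due to Barwise–Schlipf [2] and Ressayre [11]. We prove the form that we use.

Let $S$ be a theory in a countable language $\tau^*\supseteq\tau\cup\{P\}$ which implies that $P$ is the universe of a $\tau$-substructure. Let $K=\{A_P:A\models S\}$. This covers $\mathrm{PC}_\delta$ classes, by adding the axiom $\forall x\,P(x)$. It also covers $\mathrm{PC}'$ classes.

Write $\rho^P$ for the relativization of $\rho$ to $P$. For each first-order $\tau^*$-formula $\chi(\bar u,y)$, let $q_\chi(\bar u,y)$ be the set of first-order $\tau$-formulas $\rho(\bar u,y)$ such that
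$$S\models(\forall\bar u,y\in P)\,(\chi\to\rho^P).$$

**Lemma 4.1.** *Every countable model of $\mathrm{Th}(K)$ satisfying all the sentences $\mathrm{Sat}_{q_\chi}$ belongs to $K$. If $K$ is defined by a countable sentence, the same holds for models of any size.*

*Proof.* The second assertion follows from the first by the downward Löwenheim–Skolem theorem for $L_{\omega_1\omega}$.

Let $M$ be a countable model as in the statement. Add constants for its elements, and put
$$S'=S\cup\{P(a):a\in M\}\cup\{\rho^P(\bar a):\rho\text{ first-order},\ M\models\rho(\bar a)\}.$$

*Claim.* Let $\xi(\bar v)$ be a first-order $\tau^*$-formula and $\bar m$ a tuple from $M$. If $S'\cup\{\xi(\bar m)\}$ is inconsistent, there is a first-order $\tau$-formula $\rho(\bar v)$ with $M\models\neg\rho(\bar m)$ and $S\models(\forall\bar v\in P)(\xi\to\rho^P)$.

By compactness there are a tuple $\bar c$ of distinct elements containing the entries of $\bar m$, and a $\tau$-formula $\varepsilon$ true of $\bar c$ in $M$, such that $S$ refutes
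$$\bigwedge_iP(c_i)\wedge\varepsilon^P(\bar c)\wedge\xi(\bar m).$$
Write $m_j=c_{k_j}$. The formula $\rho(\bar v):=\neg\exists\bar w\,(\varepsilon(\bar w)\wedge\bigwedge_jv_j=w_{k_j})$ proves the claim.

Apply the claim with $\xi$ valid and $\bar m$ empty. Since $M\models\mathrm{Th}(K)$, it shows that $S'$ is consistent.

Now suppose that $P(y)\wedge\chi(\bar a,y)$ is realized in a model $A$ of $S'$. Then $A_P$ is an elementary extension of $M$ realizing $q_\chi(\bar a,y)$. So this set is finitely satisfiable in $M$, and some $b\in M$ realizes it. By the claim, $S'\cup\{\chi(\bar a,b)\}$ is consistent.

Thus no formula consistent with $S'$ isolates the type $\{P(y)\}\cup\{y\ne b:b\in M\}$. By the omitting types theorem, some $A\models S'$ omits it. Then $A_P\cong M$, so $M\in K$. ∎

*Proof of Theorem B.* Let $\varphi$ be the given sentence.

(1)⇒(2). Choose $z$ computing each of the countably many sets $q_\chi$, and apply Lemma 4.1.

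(2)⇒(4). Choose a test for each of the countably many sets $q(\bar u,y)$ that are c.e. in $z$, and let $\mathcal P$ be the set of these tests. By Proposition 2.2, $K$ is defined by
$$\bigwedge\bigl(\mathrm{Th}(K)\cup\{\forall\bar u\,\varphi^p:p\in\mathcal P\}\bigr).\tag{$**$}$$
This is a countable $\bigwedge$-sentence. By Lemma 2.3 its depth is at most $3\cdot d(\varphi)+3=\gamma+3n+3$.

The implication (4)⇒(3) is trivial, and (3)⇒(1) is Lemma 3.2.

For the last assertion, let $\tau$ consist of unary predicates $P_n$ for $n<\omega$, and put $r(a)=\{n:P_n(a)\}$. Let $T$ say that every finite pattern of membership and nonmembership in distinct $P_n$ is realized. Let $K$ be the class of models of $T$ in which for every $a$ there is $b$ such that $r(b)$ is the Turing jump $r(a)'$.

The statement $n\in r(x)'$ is a countable disjunction of quantifier-free formulas, so $K$ is defined by a countable sentence. In an $\omega$-saturated model of $T$, every subset of $\omega$ has the form $r(b)$. All such models therefore lie in $K$, and the conditions of Theorem A hold.

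Suppose $K$ is the class of reducts of a countable theory $S$. Regard $S$ as a theory in a computable language in which $n\mapsto P_n$ is computable, and let $z$ compute $S$. Add a constant $c$ and axioms saying $r(c)=z$. The resulting theory is $z$-computable. It is consistent because $K$ contains the $\omega$-saturated models of $T$.

By the relativized low basis theorem [7] and the Henkin construction, this theory has a model computable in a set $X$ with $X'\le_Tz'$. The model contains $b$ with $r(b)=z'$. Hence $z'\le_TX$, and so $z''\le_TX'\le_Tz'$, a contradiction. ∎

## 5. Proof of Theorem C

We use the following standard facts [4, §§4.2, 6.1].

- A set $I$ carries a countably complete nonprincipal ultrafilter if and only if some cardinal $\le|I|$ is measurable.
- Countably complete ultraproducts preserve countable sentences and well-ordering.
- Countably incomplete ultraproducts in a countable language are $\aleph_1$-saturated.

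We also use the formulas
$$o_\alpha(x):=\forall y\,\Bigl(y<x\leftrightarrow\bigvee_{\beta<\alpha}o_\beta(y)\Bigr).$$
In a linear order, $o_\alpha(x)$ says that the predecessors of $x$ have order type $\alpha$. It belongs to $L_{\lambda^+\omega}$ when $\alpha<\lambda^+$.

### Part (a)

The implications (3)⇒(1)⇒(2) hold as before. Assume (2), and let $\varphi$ be a sentence of width $\le\lambda$ defining $K$.

We replace the choice of a disjunct by the choice of an ultrafilter on the set of disjuncts, and arrange that a nonprincipal choice forces $\omega$-saturation. The device of naming all subsets of a set comes from the work of Rabin and Keisler on complete structures; see [8].

For each infinite disjunction $\psi(\bar x)=\bigvee_{i\in I}\psi_i$ in $\varphi$, add relation symbols $D_{\psi,X}(\bar x)$ for all $X\subseteq I$. Also add function symbols $g_{\psi,h,p}(\bar x,\bar u)$ for all $h:I\to\omega$ and all tests $p$. Let $S$ consist of $\mathrm{Th}(K)$, $B(\varphi)$, and the universal closures of:

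(i) $D_{\psi,I}$, together with $D_{\psi,X\cap Y}\leftrightarrow(D_{\psi,X}\wedge D_{\psi,Y})$ and $D_{\psi,I\setminus X}\leftrightarrow\neg D_{\psi,X}$;

(ii) $(R_\psi\wedge D_{\psi,\{i\}})\to R_{\psi_i}$, for $i\in I$;

(iii) $D_{\psi,\{i:h(i)\ge n\}}(\bar x)\to p_n(\bar u,g_{\psi,h,p}(\bar x,\bar u))$, for $n<\omega$.

We show that $K$ is the class of reducts of models of $S$.

Let $M\in K$. Interpret each $R_\psi$ as the relation defined by $\psi$. For each infinite disjunction $\psi$ and tuple $\bar a$, choose the index $i(\psi,\bar a)$ of a true disjunct, or any index if there is none. Let $D_{\psi,X}(\bar a)$ mean $i(\psi,\bar a)\in X$. Let $g_{\psi,h,p}(\bar a,\bar b)$ be a solution of $p_m(\bar b,y)$, where $m=h(i(\psi,\bar a))$. This expansion satisfies $S$.

Conversely, let $A\models S$ have reduct $M$. By (i), each set
$$U_{\psi,\bar a}=\{X:A\models D_{\psi,X}(\bar a)\}$$
is an ultrafilter.

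If all these ultrafilters are principal, (ii) supplies the case of infinite disjunctions in the inductive proof that $R_\psi\to\psi$ holds in $A$. So $M\models\varphi$.

Otherwise some $U_{\psi,\bar a}$ is nonprincipal. Since $|I|\le\lambda$, it is countably incomplete. So there is $h:I\to\omega$ with $\{i:h(i)\ge n\}\in U_{\psi,\bar a}$ for all $n$. By (iii), for every test $p$ and tuple $\bar b$, the element $g_{\psi,h,p}(\bar a,\bar b)$ satisfies every $p_n(\bar b,y)$. Thus $M$ is an $\omega$-saturated model of $\mathrm{Th}(K)$, and $M\in K$ by (2). ∎

### Part (b)

Let $\kappa\le\lambda$ be measurable. Let $K$ be the union of three classes:

- $K_1$, the linear orders satisfying $\neg\exists x\,o_\omega(x)$;
- $K_2$, the linear orders satisfying $\exists x\,o_\kappa(x)$;
- $K_3$, the well-orders.

Among linear orders, $K_3\setminus K_2$ is defined by $\forall x\bigvee_{\alpha<\kappa}o_\alpha(x)$. So $K$ is defined in $L_{\kappa^+\omega}$.

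*$K$ is closed under ultraproducts.* A countably incomplete ultraproduct of linear orders is $\aleph_1$-saturated. It has no countably infinite set definable with parameters, so it lies in $K_1$.

For a countably complete ultraproduct, we may assume that all factors lie in the same $K_j$. The classes $K_1$ and $K_3$ are preserved, by the facts above. If the factors lie in $K_2$, the ultraproduct has an initial segment isomorphic to the ultrapower of $\kappa+1$. This segment is a well-order into which $\kappa+1$ embeds, so the ultraproduct lies in $K_2$.

*$K$ is not $\mathrm{PC}_\Delta$.* Suppose $K$ is the class of reducts of models of $S$. Expand $(\kappa,<)$ to $A_0\models S$, and let $U$ be a $\kappa$-complete nonprincipal ultrafilter on $\kappa$. Put $A_{n+1}=A_n^\kappa/U$, identifying $A_n$ with its diagonal image. The union $A$ of this elementary chain is a model of $S$.

By induction, $\kappa$ is an initial segment of every $A_n$. Indeed, if $[f]<\alpha$ in $A_{n+1}$ and $\alpha<\kappa$, then $f$ takes values in $\alpha$ almost everywhere. By $\kappa$-completeness, $f$ is constant almost everywhere.

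The element of $A_{n+1}$ represented by $\xi\mapsto\xi$ lies above every element of $\kappa$ and below every element of $A_n\setminus\kappa$. So $A\setminus\kappa$ is nonempty and has no least element. The order of $A$ therefore lies in none of $K_1,K_2,K_3$, a contradiction. ∎

### Part (c)

**Lemma 5.1.** *Every class defined by a $\bigwedge$-sentence of $L_{\infty\omega}$ is reflecting.*

*Proof.* This is a downward Löwenheim–Skolem argument of the kind used in [9]. Let $\theta$ be a $\bigwedge$-sentence false in $M$, and let $\mu$ be a sufficiently large regular cardinal. Let $H\prec(H(\mu),\in)$ be countable and contain $M$, $\theta$ and the symbols of $\tau$. Then $N=H\cap M$ is an elementary substructure of $M$. Fixing Skolem functions for $H(\mu)$ shows that almost all countable substructures of $M$ arise in this way.

We prove by induction that, for subformulas $\psi\in H$ of $\theta$ and tuples $\bar a$ from $N$,
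$$M\not\models\psi(\bar a)\quad\Longrightarrow\quad N\not\models\psi(\bar a).$$
For first-order $\psi$, use $N\prec M$. For a false conjunction, elementarity gives a false conjunct in $H$. For a false universal formula, it gives a counterexample in $N$. For a false existential formula, apply the induction hypothesis to every candidate witness in $N$. Finally, a disjunction is finite, so all its disjuncts belong to $H$ and the induction hypothesis applies to each.

Hence $N\not\models\theta$. ∎

Let $\tau=\{<,c,f\}$, where $c$ is a constant and $f$ is a binary function symbol. Let the first-order sentence $\sigma$ say:

- $<$ is a linear order;
- $c$ is not least and has no immediate predecessor;
- every element below $c$ is least or has an immediate predecessor;
- $\forall x\,\forall y<x\,\exists v<c\ (f(x,v)=y)$.

In a well-ordered model of $\sigma$, the predecessors of $c$ have type $\omega$. Every element then has countably many predecessors, so the order type is at most $\omega_1$.

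Let $C$ be the class of models of $\sigma$ of order type $\omega_1$, and let $K$ be its complement. The class $C$ is nonempty, as one sees by choosing an enumeration of each nonzero countable ordinal. It is defined by
$$\sigma\wedge\forall x\bigvee_{\alpha<\omega_1}o_\alpha(x)\wedge\bigwedge_{\alpha<\omega_1}\exists x\,o_\alpha(x),$$
so $K$ is defined in $L_{\omega_2\omega}$.

A structure $M$ lies in $K$ exactly when at least one of the following holds:

- $\sigma$ fails;
- some nonempty subset has no least element;
- some function maps the predecessors of $c$ onto $M$.

This is an existential second-order condition, so $K$ is $\mathrm{PC}$.

Every countable structure lies in $K$. By Lemma 5.1, a $\bigwedge$-sentence true in every countable structure is valid. ∎

### Part (d)

Necessity is Lemma 5.1. For sufficiency we use the Svenonius–Vaught game and its approximations [14], together with the following theorem of Lopez-Escobar [10]. For the bound, see [12, Chapter VII, §5].

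> Suppose a sentence of $L_{\lambda^+\omega}$ has, for every $\alpha<(2^\lambda)^+$, a model in which a distinguished linear order is a well-order of type at least $\alpha$. Then it has a model in which that order is not a well-order.

Let $K$ be reflecting, defined by $\varphi\in L_{\lambda^+\omega}$, and equal to the class of reducts of models of a theory $S$ in a countable language $\tau^*$.

Put $\bar v_n=(x_0,y_0,\dots,x_{n-1},y_{n-1})$. Choose a list $\chi_n(\bar v_n,w)$, $n<\omega$, that includes every first-order $\tau^*$-formula with free variables among $w$ and the $x_i,y_i$, up to renaming bound variables. Put
$$\eta_n:=\exists w\,\chi_n(\bar v_n,w)\to\chi_n(\bar v_n,y_n).$$
Let $\Gamma_n(\bar v_n)$ be the conjunction of all first-order $\tau$-formulas in $\bar v_n$ implied by $S\cup\{\eta_i:i<n\}$.

*Claim.* If a sequence $a_0,b_0,a_1,b_1,\dots$ in a $\tau$-structure satisfies every $\Gamma_n$, then its range is a substructure belonging to $K$.

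Let $\Delta$ be the complete first-order $\tau$-type of the sequence. The set $S\cup\{\eta_n:n<\omega\}\cup\Delta$ is consistent. Otherwise, by compactness, the negation of a member of $\Delta$ would be a conjunct of some $\Gamma_n$. In a model of this set, the values of the variables form an elementary substructure, by the Tarski–Vaught test. This substructure is a model of $S$. Since $\Delta$ is satisfied, its $\tau$-reduct is isomorphic to the range of the given sequence. This proves the claim.

Define $\bigwedge$-formulas by recursion on $\alpha$:
$$\theta_n^\alpha(\bar v_n):=\Gamma_n\wedge\bigwedge_{\beta<\alpha}\forall x_n\,\exists y_n\,\theta_{n+1}^\beta.$$
Note that $\theta_n^\alpha$ implies $\theta_n^\beta$ for $\beta\le\alpha$. By induction on $\alpha$, in a model of $S$ every tuple satisfying $\eta_0,\dots,\eta_{n-1}$ satisfies $\theta_n^\alpha$. Hence each $\theta_0^\alpha$ holds throughout $K$. It suffices to show that $\theta_0^\alpha\models\varphi$ for some $\alpha<(2^\lambda)^+$.

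Suppose not. Consider two-sorted structures consisting of a $\tau$-structure $M$, a linear order $J$, and relations $E_n\subseteq J\times M^{2n}$. Let $\Psi\in L_{\lambda^+\omega}$ say that $M\models\neg\varphi$, that $E_0(t)$ holds for every $t\in J$, and that for all $n$, $t$ and $\bar v_n$,
$$E_n(t,\bar v_n)\to\Bigl(\Gamma_n(\bar v_n)\wedge\forall s<t\,\forall x_n\,\exists y_n\,E_{n+1}(s,\bar v_{n+1})\Bigr).$$
For $0<\alpha<(2^\lambda)^+$, a model of $\theta_0^\alpha\wedge\neg\varphi$ gives a model of $\Psi$ with $J=\alpha$: interpret $E_n(\beta,\cdot)$ by $\theta_n^\beta$. By the quoted theorem, $\Psi$ has a model in which $J$ contains a descending sequence $t_0>t_1>\cdots$.

In this model, recursively choose functions $f_n:M^{n+1}\to M$ so that, for all $a_0,a_1,\dots$, putting $b_n=f_n(a_0,\dots,a_n)$ makes
$$E_n(t_n,a_0,b_0,\dots,a_{n-1},b_{n-1})$$
true for every $n$.

Let $N\subseteq M$ be nonempty, countable and closed under the $f_n$. Enumerate it as $a_0,a_1,\dots$, allowing repetitions. The resulting sequence $a_0,b_0,a_1,b_1,\dots$ has range $N$ and satisfies every $\Gamma_n$. By the claim, $N\in K$.

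So almost all countable substructures of $M$ lie in $K$. But $M\notin K$ and $K$ is reflecting, so almost all of them lie outside $K$. Closing a point under both families of functions gives a contradiction. ∎

## 6. Proof of Theorem D

### Part (a)

We use the classical fact that a $\Pi^1_1$-complete set can be a $\Pi^1_1$ singleton.

Fix a computable relation $\lhd$ on $\omega$ whose well-founded part $W$ is $\Pi^1_1$-complete. For example, take the disjoint union of all primitive recursive subtrees of $\omega^{<\omega}$, with proper extensions of a node placed below it.

Using an arithmetical definition of $\lhd$, let $\mathrm{Prog}(Y)$ be the first-order statement
$$\forall x\,\bigl((\forall y\lhd x\ Y(y))\to Y(x)\bigr).$$
In the standard model, $W$ is the least set satisfying $\mathrm{Prog}$.

Let $\tau=\{0,s,+,\times,Q\}$, with $Q$ a unary predicate. Let $M_0=(\mathbb N,W)$, where $\mathbb N$ is the standard model of arithmetic, and let $K$ be the class of all $\tau$-structures not isomorphic to $M_0$. Every element of $M_0$ is named by a numeral. So $M_0$ is characterized by its atomic diagram together with $\forall x\bigvee_nx=s^n(0)$, and $K$ is defined by a countable sentence.

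A structure is isomorphic to $M_0$ exactly when it satisfies all of the following:

- $s$ is injective and omits $0$, and the recursion equations for $+$ and $\times$ hold;
- every set containing $0$ and closed under $s$ is the whole universe;
- $\mathrm{Prog}(Q)$ holds, and every set $Y$ satisfying $\mathrm{Prog}(Y)$ contains $Q$.

This is a universal second-order condition. Hence $K$ is $\mathrm{PC}$.

Suppose a computable infinitary sentence $\theta$ holds throughout $K$ but is not valid. Then it fails exactly in the copies of $M_0$. Since $\mathbb N$ is rigid,
$$\mathcal X:=\{X\subseteq\omega:(\mathbb N,X)\not\models\theta\}=\{W\}.$$
A computable infinitary sentence defines a $\Delta^1_1$ set of structures on $\omega$ [1], so $\mathcal X$ is $\Delta^1_1$. Now
$$n\in W\iff\exists X\,(X\in\mathcal X\wedge n\in X)\iff\forall X\,(X\in\mathcal X\to n\in X).$$
So $W$ is $\Delta^1_1$, contradicting its $\Pi^1_1$-completeness. ∎

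### Part (b)

The implication (1)⇒(2) is [3, Theorem 1.5].

(2)⇒(3). Since $\tau$ is finite, we can write $K=\{A_P:A\models S\}$ as in Section 4, with $S$ finite. By the completeness theorem, the set $\mathrm{Th}(K)=\{\rho:S\models\rho^P\}$ and all the sets $q_\chi$ are c.e. A recursively saturated model of $\mathrm{Th}(K)$ therefore satisfies every $\mathrm{Sat}_{q_\chi}$, and lies in $K$ by Lemma 4.1.

(3)⇒(1). Let $\varphi$ be a computable sentence defining $K$. List the c.e. sets $q(\bar u,y)$ uniformly. The construction in Section 2 turns this list into a uniformly computable list $\mathcal P$ of tests. By Proposition 2.2, the sentence $(**)$ for this $\mathcal P$ defines $K$.

It remains to check that $(**)$ is computable. Present each c.e. disjunction in $\varphi$ as a computable $\omega$-sequence, inserting a false first-order formula at stages where nothing is enumerated. The clauses defining $\psi^p$ are then effective in indices for $\psi$ and $p$. By effective transfinite recursion, the formulas $\varphi^p$ for $p\in\mathcal P$ are uniformly computable $\bigwedge$-formulas. Since $\mathrm{Th}(K)$ is c.e., $(**)$ is a computable $\bigwedge$-sentence. ∎

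## References

1. C. J. Ash and J. F. Knight, *Computable Structures and the Hyperarithmetical Hierarchy*, North-Holland, 2000.
2. J. Barwise and J. Schlipf, An introduction to recursively saturated and resplendent models, *J. Symbolic Logic* 41 (1976), 531–536.
3. W. Boney, B. F. Csima, N. A. Day and M. Harrison-Trainor, Which classes of structures are both pseudo-elementary and definable by an infinitary sentence?, *Bull. Symbolic Logic* 29 (2023), 1–18; arXiv:1808.01588.
4. C. C. Chang and H. J. Keisler, *Model Theory*, 3rd ed., North-Holland, 1990.
5. M. Harrison-Trainor and M. Kretschmer, Infinitary logic has no expressive efficiency over finitary logic, arXiv:2209.05615.
6. J. B. Ivanyos, Algebraic characterisation of pseudo-elementary and second-order classes, arXiv:2605.09728.
7. C. G. Jockusch and R. I. Soare, $\Pi^0_1$ classes and degrees of theories, *Trans. Amer. Math. Soc.* 173 (1972), 33–56.
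8. H. J. Keisler, Limit ultrapowers, *Trans. Amer. Math. Soc.* 107 (1963), 382–408.
9. D. W. Kueker, Countable approximations and Löwenheim–Skolem theorems, *Ann. Math. Logic* 11 (1977), 57–103.
10. E. G. K. Lopez-Escobar, On defining well-orderings, *Fund. Math.* 59 (1966), 13–21.
11. J.-P. Ressayre, Models with compactness properties relative to an admissible language, *Ann. Math. Logic* 11 (1977), 31–55.
12. S. Shelah, *Classification Theory*, 2nd ed., North-Holland, 1990.
13. H. Towsner, What do ultraproducts remember about the original structures?, arXiv:1804.10809.
14. R. L. Vaught, Descriptive set theory in $L_{\omega_1\omega}$, in *Cambridge Summer School in Mathematical Logic*, Lecture Notes in Math. 337, Springer, 1973, 574–598.
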